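\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\veps}{\varepsilon}
\newcommand{\s}{\mathrm{s}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\ca}{cap}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Szeg\H{o}'s Theorem via Boole's Equality]
{Szeg\H{o}'s Theorem for Finite Gap Jacobi Matrices via Boole's Equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

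\begin{abstract}
Let $J$ be a Jacobi matrix whose essential spectrum is a finite union of
intervals. We give a short proof of the theorem of Christiansen, Simon, and
Zinchenko that any two of the Szeg\H{o}, Blaschke, and Widom conditions imply
the third. We integrate $\log\abs{p_n}$ against the equilibrium measure and
control the result by Jensen's inequality on one side and Boole's equality on
the other. No covering maps, coefficient stripping, or Chebyshev polynomials
are needed.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper concerns Szeg\H{o}'s theorem for bounded Jacobi matrices, $J$, whose
essential spectrum is a finite gap set,
\begin{equation} \label{1.1}
\sigma_\ess(J)=\fre=\bigcup_{j=1}^{\ell+1}\,[\alpha_j,\beta_j],\qquad
\alpha_1<\beta_1<\alpha_2<\dots<\beta_{\ell+1}.
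\end{equation}
Write $\{a_n,b_n\}_{n=1}^\infty$ for the Jacobi parameters, $\{x_k\}$ for the
eigenvalues outside $\fre$, and $d\mu=w(x)\,dx+d\mu_\s$ for the spectral
measure. Thus $\mu$ is a probability measure with support
$\sigma(J)=\fre\cup\{x_k\}$, and its orthonormal polynomials satisfy
\begin{equation} \label{1.2}
xp_n(x)=a_{n+1}p_{n+1}(x)+b_{n+1}p_n(x)+a_np_{n-1}(x)
\end{equation}
with $p_0=1$ and $p_{-1}=0$. With $\ca(\fre)$ the logarithmic capacity, put
\begin{equation} \label{1.3}
A_n=\frac{a_1\cdots a_n}{\ca(\fre)^n},\qquad
\underline{A}=\liminf A_n,\qquad \overline{A}=\limsup A_n.
\end{equation}
Here is the result that we will reprove.

\begin{theorem}[Christiansen--Simon--Zinchenko \cite{CSZ}] \label{T1.1}
Any two of the following conditions imply the third:
\begin{enumerate}
\item[(i)] {\rm(Szeg\H{o})}\quad
$\int_\fre \log(w(x))\dist(x,\bbR\setminus\fre)^{-1/2}\,dx>-\infty$;
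\item[(ii)] {\rm(Blaschke)}\quad $\sum_k\dist(x_k,\fre)^{1/2}<\infty$;
\item[(iii)] {\rm(Widom)}\quad $0<\underline{A}\le\overline{A}<\infty$.
\end{enumerate}
Moreover, if {\rm(ii)} holds, then $\overline{A}<\infty$, and {\rm(i)} is
equivalent to $\overline{A}>0$. If {\rm(i)} holds, then {\rm(ii)} is equivalent
to $\overline{A}<\infty$.
\end{theorem}

This comprises Theorems~4.1, 4.5, and 4.6 of \cite{CSZ}. The later sections of
that paper give new proofs of asymptotics for $p_n$, a separate topic that we
do not take up.

For one interval, Theorem~\ref{T1.1} is due to Simon--Zlato\v{s} \cite{SZ},
after work of Szeg\H{o}, Shohat, Nevai, Peherstorfer--Yuditskii \cite{PY01},
and Killip--Simon \cite{KS}; see \cite{Simon} for the history. For several
intervals, (i) $\Rightarrow$ (iii) goes back to Widom \cite{Widom} when there
are no eigenvalues, and to Peherstorfer--Yuditskii \cite{PY03,PY06} under (ii).
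The proof in \cite{CSZ} lifts the $m$-function to the universal cover of
$\bbC\cup\{\infty\}\setminus\fre$, derives step-by-step sum rules, and tracks
the eigenvalues under coefficient stripping. Christiansen \cite{Chr} carried
that method over to Parreau--Widom sets.

The simplest earlier proof that we know, and the one closest to ours, is that of
Alpan--Zinchenko \cite[Sect.~2]{AZ}. They bound $A_n$ asymptotically from both
sides by the Szeg\H{o} and Blaschke quantities. Their lower bound combines
Jensen's inequality with the attraction of zeros by eigenvalues, and we keep
that argument. The difficulty lies in the upper bound, for which they pass to a
second extremal problem. They dominate the $L^2$ norm by a weighted sup norm,
thicken $\sigma(J)$ to a finite union of intervals, and invoke a bound on
weighted Chebyshev polynomials \cite[Thm.~2.8]{CSZw}. That bound rests in turn
on the alternation theorem, the band structure of preimages of intervals under
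rational functions, and estimates on the harmonic measures of those preimages.

Our contribution is to replace this chain with one observation. If $Q$ is a
polynomial of degree less than $n$, then $Q/(a_np_n)$ is a matrix element of
the resolvent of the $n\times n$ corner of $J$. So it is a sum of simple
fractions whose residues have total size at most $\norm{Q}_{L^2(\mu)}$. By an
equality of Boole \cite{Boole}, such a sum can be large only on a small set,
wherever its poles lie. This keeps $\abs{p_n}$ from being too small on average,
which is exactly what the upper bound requires.

Apart from textbook facts on orthogonal polynomials and measure theory, we quote
only the classical description of the equilibrium measure and Green's function
of $\fre$. Section~\ref{s2} recalls it and splits $\log A_n$ into two terms.
Section~\ref{s3} compares the first with the Blaschke sum, and Section~\ref{s4}
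compares the second with the Szeg\H{o} integral. Section~\ref{s5} adds the two
to get Theorem~\ref{T1.1}. Section~\ref{s6}, which is not needed for that
theorem, extends the proof to Parreau--Widom sets.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two Identities} \label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\rho$ be the equilibrium measure of $\fre$, and let
\begin{equation} \label{2.1}
G(z)=\int\log\abs{z-x}\,d\rho(x)-\log\ca(\fre)
\end{equation}
be the Green's function. The following is classical; see \cite[Sect.~14]{Widom}
or \cite[Sect.~5.5]{Simon}. The function $G$ is continuous, zero on $\fre$, and
positive elsewhere. There are points $c_j\in(\beta_j,\alpha_{j+1})$ such that,
with
\[
h(x)=\prod_{j=1}^{\ell}\abs{x-c_j}\;
\prod_{j=1}^{\ell+1}\abs{(x-\alpha_j)(x-\beta_j)}^{-1/2},
\]
we have $d\rho=\pi^{-1}h\,dx$ on $\fre$ and $\abs{G'}=h$ on $\bbR\setminus\fre$.

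In particular, $d\rho/dx$ is comparable to $\dist(x,\bbR\setminus\fre)^{-1/2}$
on $\fre$, and $G$ is comparable to $\dist(x,\fre)^{1/2}$ on bounded subsets of
$\bbR$. Write $d\mu=f\,d\rho+d\mu_\s$ and define
\begin{equation} \label{2.2}
S=\int\log f\,d\rho\in[-\infty,0],\qquad B=\sum_kG(x_k)\in[0,\infty].
\end{equation}
Since $w=f\,d\rho/dx$ on $\fre$ and $\log(d\rho/dx)\in L^1(\rho)$,
\begin{equation} \label{2.3}
\text{(i)}\ \Leftrightarrow\ S>-\infty,\qquad\qquad
\text{(ii)}\ \Leftrightarrow\ B<\infty.
\end{equation}
Also, $\int_Y\abs{x-a}^{-1/2}\,dx\le(8\abs{Y})^{1/2}$ for every $a$ and every
Borel set $Y$ of Lebesgue measure $\abs{Y}$. So for some $K$ depending only on
$\fre$,
\begin{equation} \label{2.4}
\rho(Y)\le K\abs{Y}^{1/2}.
\end{equation}

Let $J_n$ be the upper left $n\times n$ block of $J$. Its eigenvalues,
$z_1<\dots<z_n$, are the zeros of $p_n$, and
$a_1\cdots a_n\,p_n(x)=\prod_j(x-z_j)$. Take logarithms of absolute values,
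integrate against $\rho$, and use \eqref{2.1}. This gives our first identity,
which takes the place of the sum rules:
\begin{equation} \label{2.5}
\log A_n=Z_n+I_n,\qquad
Z_n=\sum_{j=1}^nG(z_j),\quad I_n=-\int\log\abs{p_n}\,d\rho.
\end{equation}
The second identity is \eqref{1.2} in matrix form. If
$v_n(x)=(p_0(x),\dots,p_{n-1}(x))^t$ and $\delta_n=(0,\dots,0,1)^t\in\bbR^n$,
then
\begin{equation} \label{2.6}
(x-J_n)v_n(x)=a_np_n(x)\,\delta_n.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Zeros and Eigenvalues} \label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first show that $Z_n$ is $B$ up to a bounded error. Put $\PW=\sum_jG(c_j)$.

\begin{proposition} \label{P3.1}
We have $\liminf Z_n\ge B$, and $Z_n\le B+2\,\PW$ for every $n$.
\end{proposition}

\begin{remark}
The two facts about zeros behind this are classical, and we include their
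proofs. The count in the second half parallels the one made for Chebyshev
polynomials in \cite{CSZc} and \cite[Thm.~3.3]{DZ}.
\end{remark}

\begin{proof}
Bessel's inequality for the indicator of $\{x_k\}$ gives
$\sum_np_n(x_k)^2\le1/\mu(\{x_k\})<\infty$. Since $\norm{v_n(x)}\ge1$ and the
$a_n$ are bounded, \eqref{2.6} implies
\[
\dist(x_k,\sigma(J_n))\le a_n\abs{p_n(x_k)}\to0.
\]
So any finitely many of the $x_k$ are approached by distinct zeros of $p_n$.
As $G$ is continuous and nonnegative, $\liminf Z_n\ge B$.

Next, there is a point of $\sigma(J)$ strictly between any two zeros $z,z'$ of
$p_n$. Otherwise the polynomial $p_n(x)^2/((x-z)(x-z'))$ would be nonnegative on
the infinite set $\sigma(J)$, although its $\mu$-integral is zero by
orthogonality.

Zeros in $\fre$ contribute nothing to $Z_n$. Cut $\bbR\setminus\fre$ into the
intervals $(-\infty,\alpha_1)$, $(\beta_j,c_j]$, $(c_j,\alpha_{j+1})$, and
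$(\beta_{\ell+1},\infty)$, on each of which $G$ is monotone. In each interval,
list the zeros in order of increasing $G$, and match every zero but the last
with an $x_k$ lying between it and the next. These $x_k$ are distinct, and $G$
is at least as large at each as at the zero matched with it. In a bounded
interval, the last zero contributes at most $G(c_j)$. In an unbounded one, it
can be matched with $\max\sigma(J)$ or $\min\sigma(J)$, because $\sigma(J_n)$
lies in the convex hull of $\sigma(J)$. Summing gives $Z_n\le B+2\,\PW$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Logarithmic Integral} \label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now compare $I_n$ with $S/2$. The eigenvalues play no role in this section.

\begin{lemma} \label{L4.1}
There is a constant $C_1$, depending only on $\fre$, with the following
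property. If $z_1<\dots<z_n$ and $r_1,\dots,r_n$ are real and
$\sum_j\abs{r_j}\le1$, then
\begin{equation} \label{4.1}
F(x)=\sum_{j=1}^n\frac{r_j}{x-z_j}\qquad\text{satisfies}\qquad
\int\log\abs{F}\,d\rho\le C_1.
\end{equation}
\end{lemma}

\begin{remark}
The first paragraph of the proof is Boole's equality \cite{Boole}, and
\eqref{4.3} is the weak type bound of Loomis \cite{Loomis}. That bound has been
applied to Lagrange interpolation by Lubinsky \cite{Lub}, and to resolvents of
Jacobi matrices, for another purpose, by Breuer--Last--Simon
\cite[Sect.~4]{BLS}.
\end{remark}

\begin{proof}
Suppose first that all $r_j>0$, and let $t>0$. Then $F$ is negative to the left
of $z_1$, decreases from $+\infty$ to $-\infty$ between consecutive poles, and
decreases from $+\infty$ to $0$ to the right of $z_n$. So $\{F>t\}$ is a
disjoint union of intervals $(z_j,y_j)$, where the $y_j$ are the $n$ solutions
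of $F=t$, and
\begin{equation} \label{4.2}
1-\frac{F(x)}{t}=\prod_{j=1}^n\frac{x-y_j}{x-z_j}.
\end{equation}
Comparing coefficients of $1/x$ at infinity, we find
$\abs{\{F>t\}}=\sum_j(y_j-z_j)=t^{-1}\sum_jr_j$. By reflection, $\{F<-t\}$ has
the same measure.

In general, write $F=F_+-F_-$, where $F_\pm$ have positive residues. Then
\begin{equation} \label{4.3}
\abs{\{\abs{F}>t\}}\le\abs{\{\abs{F_+}>t/2\}}+\abs{\{\abs{F_-}>t/2\}}\le4/t.
\end{equation}
By \eqref{2.4},
\[
\int\log\abs{F}\,d\rho\le\int_1^\infty\rho(\{\abs{F}>t\})\,\frac{dt}{t}
\le\int_1^\infty2Kt^{-3/2}\,dt=4K. \qedhere
\]
\end{proof}

\begin{proposition} \label{P4.2}
We have $I_n\ge S/2$ for every $n$, and
\begin{equation} \label{4.4}
\limsup_{n\to\infty}\,(I_n-\log a_n)\le S/2+C_1.
\end{equation}
\end{proposition}

\begin{remark}
The last step of the proof is the usual argument for the variational principle
for entropy; compare \cite{KS}, \cite[Sect.~2.2]{Simon}, and
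\cite[Prop.~2.3]{AZ}.
\end{remark}

\begin{proof}
By Jensen's inequality,
\[
0=\log\int p_n^2\,d\mu\ge\log\int p_n^2f\,d\rho\ge S-2I_n,
\]
which is the first claim.

For the second, let $Q\not\equiv0$ be a real polynomial and let $n>\deg Q$.
Then $Q(x)=\jap{u,v_n(x)}$ for some $u\in\bbR^n$ with
$\norm{u}=\norm{Q}_{L^2(\mu)}$. If $\varphi_1,\dots,\varphi_n$ are real
orthonormal eigenvectors of $J_n$, then \eqref{2.6} gives
\begin{equation} \label{4.5}
\frac{Q(x)}{a_np_n(x)}=\jap{u,(x-J_n)^{-1}\delta_n}
=\sum_{j=1}^n\frac{\jap{u,\varphi_j}\jap{\varphi_j,\delta_n}}{x-z_j}.
\end{equation}
By the Schwarz inequality, the absolute values of the residues sum to at most
$\norm{u}$. So Lemma~\ref{L4.1}, applied to \eqref{4.5} divided by $\norm{u}$,
says that
\[
\int\log\abs{Q}\,d\rho+I_n-\log a_n\le C_1+\log\norm{Q}_{L^2(\mu)}.
\]
Calling the left side of \eqref{4.4} $L$, we conclude that
\begin{equation} \label{4.6}
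L\le C_1+\log\norm{Q}_{L^2(\mu)}-\int\log\abs{Q}\,d\rho.
\end{equation}

It remains to let $Q$ approximate $f^{-1/2}$. Take a Borel set $X\subset\fre$
with $\rho(X)=1$ and $\mu_\s(X)=0$. For $\veps>0$, define the bounded function
\[
g=\Bigl(\veps+\frac{\chi_X}{f+\veps}\Bigr)^{1/2}\ge\sqrt{\veps}.
\]
Approximate $g$ in $L^2(\mu+\rho)$ by continuous functions on $\sigma(J)$, take
their maxima with $\sqrt{\veps}$, and apply the Weierstrass theorem. This yields
real polynomials that are at least $\sqrt{\veps}/2$ on $\sigma(J)$ and converge
to $g$ in $L^2(\mu+\rho)$. Since $\log$ is Lipschitz on
$[\sqrt{\veps}/2,\infty)$, \eqref{4.6} holds with $g$ in place of $Q$. Now
$\int g^2\,d\mu\le\veps+1$, and $g^2\ge1/(f+\veps)$ $\rho$-a.e., so
\[
L\le C_1+\tfrac12\log(1+\veps)+\tfrac12\int\log(f+\veps)\,d\rho.
\]
As $\veps\downarrow0$, monotone convergence gives \eqref{4.4}, whether or not
$S$ is finite.
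\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Szeg\H{o}'s Theorem} \label{s5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Adding the two propositions gives a quantitative form of Theorem~\ref{T1.1}.

\begin{theorem} \label{T5.1}
Let $C=\ca(\fre)\exp(C_1+2\,\PW)$. If $S>-\infty$ or $B<\infty$, then
\begin{equation} \label{5.1}
e^{B+S/2}\le\underline{A}\le\overline{A}\le C\,e^{B+S/2}.
\end{equation}
\end{theorem}

\begin{remarks}
1. The bounds \eqref{5.1} were first proved in this generality by
Alpan--Zinchenko \cite[Thm.~2.5]{AZ}, with the better constant $2e^{\PW}$ and
for all $L^p$ extremal polynomials. Our proof is specific to $L^2$. The value of
$C$ is irrelevant to Theorem~\ref{T1.1}.

\smallskip
2. For the lower bound without the factor $e^B$, see also Alpan \cite{Alp}.
\end{remarks}

\begin{proof}
By \eqref{2.5},
\[
\log A_n=Z_n+I_n,\qquad
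\log A_{n-1}=Z_n+(I_n-\log a_n)+\log\ca(\fre).
\]
Apply the lower bounds of Propositions~\ref{P3.1} and \ref{P4.2} to the first
formula, and their upper bounds to the second. The hypothesis rules out
$\infty-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
We use \eqref{2.3} and \eqref{5.1}. If (i) and (ii) both hold, then $e^{B+S/2}$
is finite and positive, so (iii) holds. If (ii) holds and (i) fails, then
$A_n\to0$. If (i) holds and (ii) fails, then $A_n\to\infty$. These three
statements contain every assertion of the theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Parreau--Widom Sets} \label{s6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Finally, we show that the method also recovers the extension to infinitely many
gaps in \cite{Chr,AZ}. Let $\fre\subset\bbR$ be a compact set of positive
capacity for which $G$ is continuous and vanishes on $\fre$. By \eqref{2.1}, $G$
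is strictly concave on each component of $\bbR\setminus\fre$, so it has a unique
maximum point $c_j$ in each bounded gap. The set is called Parreau--Widom if
$\PW=\sum_jG(c_j)<\infty$. Define $S$ and $B$ by \eqref{2.2}, where $\mu_\s$ now
denotes the $\rho$-singular part of $\mu$.

\begin{theorem} \label{T6.1}
Theorem~\ref{T5.1} holds whenever $\sigma_\ess(J)=\fre$ is a Parreau--Widom set.
\end{theorem}

\begin{proof}
The only step that needs a change is the use of \eqref{2.4} in
Lemma~\ref{L4.1}. Let $F$ be as in that lemma, at first with positive residues,
and let $s\neq0$ be real. By \eqref{4.2} with $t=1/s$ (or its reflection, if
$s<0$) and \eqref{2.1},
\[
\int\log\abs{1-sF}\,d\rho=\sum_j\,[G(y_j)-G(z_j)].
\]
The open intervals joining $z_j$ to $y_j$ are disjoint and have total length at
most $\abs{s}$. On the convex hull $[\alpha,\beta]$ of $\fre$, the total
variation of $G$ is $2\,\PW$. On each side of $[\alpha,\beta]$, $G$ is monotone
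and concave. Hence
\[
\int\log\abs{1-sF}\,d\rho\le2\,\PW+G(\alpha-\abs{s})+G(\beta+\abs{s})
\le C_2+2\log(1+\abs{s})
\]
with $C_2$ depending only on $\fre$. Now integrate in $s$, using the Poisson
formula
\[
\int_\bbR\log\abs{1-s\lambda}\,\frac{ds}{\pi(1+s^2)}
=\tfrac12\log(1+\lambda^2),\qquad\lambda\in\bbR.
\]
Fubini's theorem applies because
$\log\abs{1-sF}\le\log(1+\abs{s})+\log(1+\abs{F})$, which is integrable. We
obtain $\int\log(1+F^2)\,d\rho\le C_1$ for a constant $C_1$ depending only on
$\fre$. For residues of both signs, \eqref{4.1} then follows from
$(F_+-F_-)^2\le(1+F_+^2)(1+F_-^2)$.
\end{proof}

\end{document}
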